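\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1.5ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{0ex}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newtheoremstyle{dash}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{dash}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{Hadamard quotients and roots of algebraic power series in positive characteristic}
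\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Call a sequence $a\colon\N^d\to L$ with values in a field \emph{algebraic} if $\sum a(n)x^n$ is algebraic over $L(x_1,\dots,x_d)$.
When $L$ has characteristic $p>0$, the termwise (or Hadamard) product of two algebraic sequences is algebraic, by a theorem of Sharif--Woodcock \cite{SW} and Harase \cite{Ha}.
In this paper we determine when the termwise quotient is algebraic.
By convention, $(a/b)(n)=0$ if $b(n)=0$.

\begin{thm*}[Theorem \ref{quot}]
Let $L$ be a field of characteristic $p>0$, and let $a,b\colon\N^d\to L$ be algebraic sequences.

{\normalfont(i)} The sequence $a/b$ is algebraic if and only if its values lie in a finitely generated ring.

{\normalfont(ii)} Suppose that $L$ is a global field, and let $S$ be a finite set of places.
If the part outside $S$ of the polar divisor of $(a/b)(n)$ has degree $o(|n|)$, then $a/b$ is algebraic.
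\end{thm*}

For rational series in one variable in characteristic zero, the statement corresponding to (i) is Pisot's Hadamard quotient conjecture, proved by Pourchet \cite{Po} and van der Poorten \cite{vdP}.
Corvaja and Zannier \cite{CZ} later weakened its hypothesis.
Dimitrov \cite{Di} conjectured the following extension over a global field.
If $\sum a(n)x^n$ is algebraic, $\sum b(n)x^n$ is rational with no zero coefficient, and the quotients $a(n)/b(n)$ lie in a finitely generated ring, then $a/b$ is algebraic.
He proved this under a dominant root condition on $b$ at some place, and also under hypotheses involving the local radii of convergence of the quotient.

Our theorem settles Dimitrov's conjecture for every global field of positive characteristic.
It also allows an algebraic denominator, several variables, and an arbitrary field of characteristic $p$.
It says nothing about number fields.
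The sequence $1/(t^n-1)$ over $\F_p(t)$ shows that $o(|n|)$ cannot be replaced by $O(|n|)$ in (ii).

Pisot's other conjecture, on termwise roots of rational series, was proved over number fields by Zannier \cite{Za}.
The same method gives its counterpart for algebraic series.

\begin{thm*}[Theorem \ref{root}]
Let $L$ be a finitely generated field of characteristic $p>0$, let $m\geq1$, and let $a\colon\N^d\to L$ be algebraic.
If every $a(n)$ is an $m$-th power in $L$, then $a=c^m$ for an algebraic sequence $c$ with values in $L(\mu_m)$.
\end{thm*}

We first explain the mechanism on an example.
Take $L=\F_p(t)$ and $b(n)=t^n-1$, and fix $r,n>0$.
The value $b(r+p^jn)$ is obtained from the function $s^rt^n-1$ of two independent variables by substituting $(t,t^{p^j})$ for $(s,t)$.
In other words, we restrict this function to a graph of Frobenius.
For large $j$, the value $a(r+p^jn)$ is likewise the restriction of a fixed algebraic function of $s$ and $t$.
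The curve $s^rt^n=1$ meets the graphs in more and more points as $j$ grows.
If $a/b$ is integral, the second function must therefore vanish on this curve.
Thus divisibility in a finitely generated ring forces divisibility with independent variables.
No place of $L$ is singled out here.
The reasoning applies equally to $b(n)=1+t^n+(1+t)^n$, which has no dominant root at any place.

The indices $r+p^jn$ with $j$ large form a thin set, whereas algebraicity is a condition on all indices.
Precisely, a sequence $c$ is algebraic if and only if its \emph{sections} $n\mapsto c(r+qn)^{1/q}$, where $q$ is a power of $p$ and $0\leq r<q$, span a finite-dimensional space.
We bridge this gap in two steps.

First, a lemma going back to Jacob \cite{Ja} and Reutenauer \cite{Re} finds a block among the last few base $p$ digits of $r$ which can be repeated, just as the digit $0$ was repeated in the example.
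Every section is then a specialization of a function with separated variables, and only finitely many blocks are needed.

Second, we regard the sections as rational functions on the Zariski closure $Z$ of the data attached to the index $n$.
The argument with graphs of Frobenius shows that their poles on $Z$ do not move with the first variable.
Because the field of constants is finite, only finitely many fixed poles are possible.
All sections therefore lie in one Riemann--Roch space.

The paper is organized as follows.
In \S\ref{s1} we recall the criterion for algebraicity and separate the variables.
In \S\ref{s2} we read off the divisor of a function of two variables from its restrictions to graphs of Frobenius, using a theorem of Hrushovski.
The finite-dimensional spaces are constructed in \S\ref{s3}, and the two theorems are proved in \S\ref{s4}.

\subsection*{Notations and conventions}\mbox{}\\
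We fix a prime $p$ and an algebraically closed field $\Omega$ of characteristic $p$.
The set $\N$ contains $0$, and $|n|$ is the sum of the coordinates of $n\in\N^d$.
Operations on sequences are termwise.

Varieties are integral.
For a Weil divisor $\Delta$ on a normal projective variety, $\mathcal{L}(\Delta)$ is the space consisting of $0$ and the rational functions $f$ with $\dv f\geq-\Delta$.
It has finite dimension over the ground field.
A prime divisor on a product $X\times X'$ of varieties over an algebraically closed field is called \emph{mixed} if it dominates both factors.
Any other prime divisor has the form $E\times X'$ or $X\times P$.

\section{Preliminary --- Algebraic sequences}
\label{s1}

\subsection{}
\label{crit}
Enlarging the field of values does not affect the algebraicity of a sequence, as one sees by expanding a relation in a basis of the larger field.
We therefore consider sequences with values in $\Omega$.

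A \emph{digit} is an element of $\{0,\dots,p-1\}^d$.
For a word $w=r_1\cdots r_s$ in the digits, put $|w|:=s$ and $[w]:=r_1+pr_2+\dots+p^{s-1}r_s$.
The \emph{section} of a sequence $a$ at $w$ is
\[
 a_w(n):=a\bigl([w]+p^{|w|}n\bigr)^{1/p^{|w|}}.
\]
Note that $(a_w)_{w'}=a_{ww'}$.
We use the following extension of Christol's theorem.

\begin{thm*}[\cite{SW}, \cite{Ha}]
A sequence $a\colon\N^d\to\Omega$ is algebraic if and only if its sections span a finite-dimensional $\Omega$-vector space.
\end{thm*}

In particular, sums, products and $p$-th roots of algebraic sequences are algebraic.
By \cite[Theorem 1.4]{AB}, the zero set of an algebraic sequence is $p$-automatic, that is, its indicator function has only finitely many sections.
This indicator function is therefore algebraic as well.

\subsection{}
\label{rep}
Let $a$ and $b$ be algebraic.
Choose sequences $A_1=a,\ A_2=b,\ A_3,\dots,A_M$ spanning the space generated by all sections of $a$ and $b$, and put $A:=(A_1,\dots,A_M)$.
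For a digit $r$, each $(A_i)_r$ is a linear combination of the $A_j$.
Raising to the $p$-th power, we get $A(r+pn)=\varphi_r(A(n))$, where $\varphi_r\colon\Omega^M\to\Omega^M$ raises the coordinates to the $p$-th power and then applies a matrix.
For $w=r_1\cdots r_s$ put $\varphi_w:=\varphi_{r_1}\circ\dots\circ\varphi_{r_s}$.
Then
\begin{equation}
\label{rec}
 A\bigl([w]+p^{|w|}n\bigr)=\varphi_w(A(n)).
\end{equation}
Let $R_0$ be the ring generated by the entries of these matrices and the coordinates of $A(0)$.
It is finitely generated.
Taking $n=0$ in (\ref{rec}), we see that $A$ has values in $R_0^M$.

The map $\varphi_w$ is semilinear and $\Omega$ is perfect, so its kernel and its image are subspaces of complementary dimensions.
We call a non-empty word $\ell$ a \emph{loop} if $\Ker\varphi_\ell\cap\Img\varphi_\ell=0$.
For linear maps the next lemma is due to Jacob \cite{Ja}; see also \cite{Re}.
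We check that semilinearity does no harm.

\begin{lem}
\label{loop}
There is an integer $N$ such that every word of length $\geq N$ can be written as $u\ell v$, where $\ell$ is a loop and $|\ell v|\leq N$.
\end{lem}
\begin{proof}
It is enough to find a loop inside any word $r_1\cdots r_N$.
Colour a pair $i<j$ in $\{0,\dots,N\}$ by the rank of $\varphi_{r_{i+1}\cdots r_j}$, and put $h:=2^M+1$.
If $N$ is large, Ramsey's theorem gives consecutive non-empty factors $w_1,\dots,w_h$ such that all the maps $\varphi_{w_i\cdots w_j}$ with $i\leq j$ have the same rank $\rho$.
Let $I_i$ and $K_i$ be the image and the kernel of $\varphi_{w_i}$.
Then $\varphi_{w_i\cdots w_j}$ has image $I_i$ and kernel $K_j$.
Since $\varphi_{w_j}\circ\varphi_{w_{j+1}}$ has rank $\rho$, we also have $K_j\cap I_{j+1}=0$.

Suppose that no $w_i\cdots w_j$ is a loop.
Let $e_i$ and $f_j$ be generators of the lines $\bigwedge^\rho I_i$ and $\bigwedge^{M-\rho}K_j$.
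Then $f_j\wedge e_i=0$ for $i\leq j$, while $f_j\wedge e_{j+1}\neq0$.
Hence $e_1,\dots,e_h$ are linearly independent in $\bigwedge^\rho\Omega^M$.
This is impossible because $h>2^M$.
\end{proof}

The following lemma separates the variables.
For repetitions of the digit $0$, it amounts to the description of the values $a(p^jn)$ by a Frobenius-linear recurrence and its solutions; see \cite[Lemma 4]{Ke} and \cite[\S2]{Ab}.

\begin{lem}
\label{sep}
Let $\ell$ be a loop and $v$ a word.
There are vectors $g_1,\dots,g_\rho\in\Omega^M$ and linear combinations $Y_1,\dots,Y_\rho$ of $A_1,\dots,A_M$ with the following property.
For any word $w=u\ell^jv$ with $j\geq1$, and any $n\in\N^d$,
\[
 A\bigl([w]+p^{|w|}n\bigr)=\sum_{i=1}^{\rho}Y_i(n)^{p^{|w|}}\,\varphi_u(g_i).
\]
\end{lem}
\begin{proof}
We have $\Omega^M=\Img\varphi_\ell\oplus\Ker\varphi_\ell$, and $\varphi_\ell$ is bijective on the first summand.
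By Lang's theorem \cite{La}, this summand has a basis $g_1,\dots,g_\rho$ of vectors fixed by $\varphi_\ell$.
Let $\pi_i$ be the linear forms such that $y-\sum\pi_i(y)g_i\in\Ker\varphi_\ell$ for all $y$.
Then $\varphi_\ell^j(y)=\sum\pi_i(y)^{p^{j|\ell|}}g_i$ for every $j\geq1$.
Put $Y_i(n):=\pi_i(\varphi_v(A(n)))^{1/p^{|v|}}$.
This is a linear combination of $A_1(n),\dots,A_M(n)$ with coefficients independent of $n$, and the formula follows from (\ref{rec}).
\end{proof}

\section{Analysis along graphs of Frobenius}
\label{s2}

\subsection{}
\label{setup}
In this section and the next we fix the following data:
\begin{quote}
a finite field $k\subset\Omega$, a power $Q>1$ of $\#k$, and a $k$-subalgebra $B\subset\Omega$ such that $T:=\mathrm{Spec}(B)$ is smooth and geometrically integral over $k$.
\end{quote}
Let $K$ be the fraction field of $B$, and $\kb$ the algebraic closure of $k$ in $\Omega$.
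These two fields are linearly disjoint over $k$.
A prime divisor of $T_\Omega$ is called \emph{constant} if it is the base change of a prime divisor of $T_{\kb}$.

We view elements of $B\otimes_kK$ as functions on $T_\Omega$.
For $\alpha\in B^\rho$ and $y\in K^\rho$ we put $\pr{\alpha}{y}:=\sum\alpha_i\otimes y_i$.
For $e\geq1$ we define a ring homomorphism
\[
 \iota_e\colon B\otimes_kK\longrightarrow K,\qquad x\otimes y\longmapsto xy^{Q^e}.
\]
On $B\otimes_kB$, it is the restriction to the graph $\Gamma_e\subset T_{\kb}\times T_{\kb}$ of the $Q^e$-th power Frobenius morphism $\mathrm{Fr}^e$.

Let $E$ be a non-constant prime divisor along which a non-zero element of $B\otimes_kB$ vanishes.
The inclusion $B\subset\Omega$ gives a flat morphism $T_\Omega\to T_{\kb}\times T_{\kb}$ lying over the generic point of the second factor.
It maps the generic point of $E$ to that of a prime divisor $D$.
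This divisor is mixed, since $D=E_0\times T_{\kb}$ would force $E$ to be constant.
On rational functions on $T_{\kb}\times T_{\kb}$, the valuation $\ord_E$ is a positive integer multiple of $\ord_D$.

\begin{lem}
\label{const}
Fix $\alpha\in B^\rho$.
Only finitely many constant prime divisors occur as zeros of the non-zero functions $\pr{\alpha}{y}$ with $y\in K^\rho$.
\end{lem}
\begin{proof}
Write $y=\sum_jx_j\xi_j$, where $\xi_j\in k^\rho$ and the $x_j\in K$ are linearly independent over $k$, hence over $\kb$.
Then $\pr{\alpha}{y}=\sum_j(\alpha\cdot\xi_j)\otimes x_j$.
Suppose that this function vanishes on the base change of a prime divisor $E_0\subset T_{\kb}$.
Evaluating at the $\kb$-points of $E_0$, we see that each $\alpha\cdot\xi_j\in B$ vanishes on $E_0$.
At least one of these functions is non-zero, and they all belong to the finite set $\{\alpha\cdot\xi\mid\xi\in k^\rho\}$.
\end{proof}

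\begin{lem}
\label{insep}
Let $X$ and $V$ be smooth varieties over an algebraically closed field of characteristic $p$, and let $D\subset X\times V$ be a prime divisor dominating $V$.
Let $V'\to V$ be a sufficiently high iterate of the relative Frobenius morphism.
Then the pullback of $D$ to $X\times V'$ is $p^iD'$, where $i\geq0$ and $D'$ is a prime divisor which is generically smooth over $V'$.
\end{lem}
\begin{proof}
The morphism $X\times V'\to X\times V$ is finite and purely inseparable.
So there is a single prime divisor $D'$ over $D$, and its ramification index is a power of $p$.
Base change the generic fibre of $D\to V$ to the perfect closure of the function field of $V$.
Its reduced subscheme is geometrically reduced, and is defined over a finite purely inseparable extension.
Once the function field of $V'$ contains this extension, the generic fibre of $D'\to V'$ is geometrically reduced, hence generically smooth.
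\end{proof}

\subsection{}
\label{HV}
We need the following theorem of Hrushovski \cite{Hr}, in the form proved by Varshavsky.

\begin{thm*}[{\cite[Theorem 0.1]{Va}}]
An irreducible locally closed subvariety of $T_{\kb}\times T_{\kb}$ which dominates both factors meets $\Gamma_e$ for all sufficiently large $e$.
\end{thm*}

\begin{prop}
\label{poles}
Let $F,G\in B\otimes_kK$, with $\iota_e(G)\neq0$ for all large $e$.
Assume one of the following:

{\normalfont(a)} $\iota_e(F)/\iota_e(G)\in B$ for all large $e$;

{\normalfont(b)} $T$ is a curve, and the polar divisor of $\iota_e(F)/\iota_e(G)$ on $T$ has degree $o(Q^e)$.

\noindent Then every pole of $F/G$ on $T_\Omega$ is constant.
\end{prop}
\begin{proof}
After multiplying $F$ and $G$ by a non-zero element $1\otimes y$, we may assume that they lie in $B\otimes_kB$.
Suppose that there is a non-constant pole.
By \ref{setup}, $F/G$ has a pole along a mixed divisor $D$.
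Let $D^\circ$ be the dense open subset of $D$ where $\varepsilon:=G/F$ is regular.
Near $D^\circ$, the function $\varepsilon$ is divisible by a local equation of $D$.
Let $e$ be large and $x\in D^\circ\cap\Gamma_e$.
Restricting the identity $\varepsilon F=G$ to $\Gamma_e$, we get
\begin{equation}
\label{inv}
 \varepsilon|_{\Gamma_e}\cdot\bigl(\iota_e(F)/\iota_e(G)\bigr)=1
\end{equation}
near $x$, while $\varepsilon(x)=0$.
Such a point $x$ exists by \ref{HV}, and this contradicts (a).

Now assume (b).
Let $\overline{T}$ be the smooth compactification of $T_{\kb}$, of genus $g$.
Let $\overline{D}\subset\overline{T}\times\overline{T}$ be the closure of $D$, and $d_1,d_2\geq1$ the degrees of its two projections.
We use the same notation $\Gamma_e$ for the graph in $\overline{T}\times\overline{T}$.
By the Hodge index theorem, $(C,C')\mapsto d_1(C)d_2(C')+d_2(C)d_1(C')-C\cdot C'$ is a positive semi-definite form on divisors.
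Its value on $(\Gamma_e,\Gamma_e)$ is $2gQ^e$.
The Cauchy--Schwarz inequality gives
\[
 \overline{D}\cdot\Gamma_e=d_1Q^e+O(Q^{e/2}).
\]
Let $(x_1,x_2)$ be one of the finitely many points of $\overline{D}\setminus D^\circ$.
If $\Gamma_e$ passes through it, then $\Gamma_e$ agrees there with $\overline{T}\times\{x_2\}$ to order $Q^e$.
For large $e$, its local intersection number with $\overline{D}$ is therefore that of $\overline{T}\times\{x_2\}$, which is independent of $e$.
Thus the points of $D^\circ$ contribute at least $Q^e/2$ to $\overline{D}\cdot\Gamma_e$ for large $e$.
By (\ref{inv}), at each of these points $\iota_e(F)/\iota_e(G)$ has a pole of order at least the local intersection number.
This contradicts (b).
\end{proof}

\begin{prop}
\label{mult}
Let $m$ be prime to $p$, and let $F\in B\otimes_kK$ be non-zero.
Assume that $\iota_e(F)$ is an $m$-th power in $K$ for all large $e$.
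Then $m$ divides $\ord_EF$ for every non-constant prime divisor $E$.
\end{prop}
\begin{proof}
After multiplying by a non-zero element $1\otimes y^m$, we may assume that $F\in B\otimes_kB$.
By \ref{setup}, it suffices to show that $m$ divides $\mu:=\ord_DF$ for every mixed divisor $D$.
Replace $F$ by its pullback under $\mathrm{id}\times\mathrm{Fr}^{e_1}$ with $e_1$ large, and $D$ by the divisor $D'$ of Lemma \ref{insep}.
This shifts the index $e$ in the hypothesis and multiplies $\mu$ by a power of $p$.
So we may assume that $D$ is generically smooth over the second factor.

Choose a dense open subset $D^\circ\subset D$ which is smooth over the second factor and meets no other component of $\dv F$.
By \ref{HV}, there is a point $x\in D^\circ\cap\Gamma_e$ for large $e$.
Near $x$, the function $F$ is a unit times $f^\mu$, where $f$ is a local equation of $D$.
Since $\mathrm{Fr}^e$ has zero differential, $f|_{\Gamma_e}$ has non-zero differential at $x$.
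Hence $\iota_e(F)$ has order exactly $\mu$ along a prime divisor of $T_{\kb}$, and $m$ divides $\mu$.
\end{proof}

\section{Existence of a finite-dimensional space}
\label{s3}

We keep the data of \ref{setup}.
The aim of this section is the following proposition.
Its point is that $W$ does not depend on $\alpha$, $\beta$ or $\tau$.

\begin{prop}
\label{finite}
Let $Y\colon\N^d\to K^\rho$ be any map, and let $m$ be prime to $p$.
There is a finite-dimensional $\Omega$-vector space $W$ of sequences such that the following holds for all $\alpha,\beta\in B^\rho$ and all $\tau\in T(\Omega)$.

{\normalfont(i)} Assume that, for every $n$, we have $\pr{\beta}{Y(n)}(\tau)\neq0$ and all poles of $\pr{\alpha}{Y(n)}/\pr{\beta}{Y(n)}$ are constant.
Then the sequence $n\mapsto\pr{\alpha}{Y(n)}(\tau)\big/\pr{\beta}{Y(n)}(\tau)$ belongs to $W$.

{\normalfont(ii)} Assume that, for every $n$ with $\pr{\alpha}{Y(n)}\neq0$, the order of this function along each non-constant prime divisor is divisible by $m$.
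Then the sequence $n\mapsto\pr{\alpha}{Y(n)}(\tau)$ is the $m$-th power of an element of $W$.
\end{prop}

\subsection{}
\label{strata}
We prove the proposition for the restrictions of these sequences to an arbitrary subset $I\subset\N^d$, by noetherian induction on the Zariski closure of $Y(I)$ in $\mathbb{A}^\rho_\Omega$.
Suppose that $I$ is non-empty, and let $Z$ be an irreducible component of this closure.
Thus $Y(I)\cap Z$ is dense in $Z$.
It suffices to treat the indices in $I\cap Y^{-1}(U)$ for some dense open subset $U\subset Z$ independent of $\alpha,\beta,\tau$.
Indeed, the induction hypothesis applies to the remaining indices, and we take the direct sum of the two spaces.

Let $\Zb$ be the normalization of the closure of $Z$ in $\mathbb{P}^\rho_\Omega$, and $H$ the pullback of the hyperplane at infinity.
The coordinates $z_1,\dots,z_\rho$ belong to $\mathcal{L}(H)$.
For $\xi\in k^\rho$ put $\lambda_\xi:=\sum\xi_iz_i$.
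Let $\Delta$ be the sum of $H$ and of the divisors of zeros of all the non-zero functions $\lambda_\xi$.
This is a finite sum because $k$ is finite.
Let $U$ be the complement of $\Delta$ in the smooth locus of $Z$.
We regard $U$ as an open subset of $\Zb$.

For $\alpha\in B^\rho$, consider the rational function
\[
 F_\alpha:=\sum_i\alpha_i\otimes z_i\qquad\text{on }T_\Omega\times\Zb.
\]
Its poles are bounded by $T_\Omega\times H$.
If $Y(n)\in U$, its restriction to $T_\Omega\times\{Y(n)\}$ is $\pr{\alpha}{Y(n)}$.

Write $\alpha=\sum_jx_j\xi_j$, with $\xi_j\in k^\rho$ and with $x_j\in B$ linearly independent over $k$.
Then $F_\alpha=\sum_jx_j\otimes\lambda_{\xi_j}$.
If $P$ is a prime divisor of $\Zb$, the $x_j$ remain linearly independent over $\Omega(P)$ in $B\otimes_k\Omega(P)$.
Hence, if $F_\alpha\neq0$,
\begin{equation}
\label{content}
 \ord_{T_\Omega\times P}F_\alpha=\min_j\,\ord_P\lambda_{\xi_j}.
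\end{equation}
This controls the divisors $T_\Omega\times P$ uniformly in $\alpha$.
The mixed divisors are controlled by the next lemma.

\begin{lem}
\label{spec}
Assume that $F_\alpha$ and $F_\beta$ are non-zero, and let $D\subset T_\Omega\times\Zb$ be a mixed divisor along which at least one of them vanishes.
Then there are $n\in I$, an integer $i\geq0$ and a non-constant prime divisor $E\subset T_\Omega$ such that
\[
 \ord_E\pr{\gamma}{Y(n)}=p^i\,\ord_DF_\gamma\qquad\text{for }\gamma=\alpha,\beta.
\]
\end{lem}
\begin{proof}
Let $\mathcal{E}$ be the union of the finite sets of constant divisors given by Lemma \ref{const} for $\alpha$ and for $\beta$.
Apply Lemma \ref{insep} to $D\cap(T_\Omega\times U)$.
We obtain a homeomorphism $U'\to U$, a divisor $D'\subset T_\Omega\times U'$ and an integer $i$.
Choose a dense open subset $D^\circ\subset D'$ such that:
\begin{itemize}
 \item $D^\circ$ is smooth over $U'$;
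 \item $D^\circ$ meets no other component of the pullbacks of $\dv F_\alpha$ and $\dv F_\beta$;
 \item $D^\circ$ meets no $E_0\times U'$ with $E_0\in\mathcal{E}$.
\end{itemize}
The last condition can be met because $D'$ dominates $T_\Omega$.

The image of $D^\circ$ in $U'$ is open and non-empty.
So it contains the point $y'$ above $Y(n)$ for some $n\in I$.
The fibre $D^\circ_{y'}$ is a non-empty smooth hypersurface in an open subset of $T_\Omega$.
Let $E$ be the closure of one of its components.
Near this fibre, the pullback of $F_\gamma$ is a unit times $f^{p^i\ord_DF_\gamma}$, where $f$ is a local equation of $D'$.
The restriction of $f$ to $T_\Omega\times\{y'\}$ is a local equation of the fibre, and the formula follows.
In particular both functions $\pr{\gamma}{Y(n)}$ are non-zero, and one of them vanishes along $E$.
Since $E\notin\mathcal{E}$, the divisor $E$ is not constant.
\end{proof}

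\subsection{Proof of Proposition \ref{finite}}\mbox{}\\
We begin with (i).
We may assume that $F_\alpha\neq0$.
The restriction $F_\beta(\tau,\cdot)$ to $\{\tau\}\times\Zb$ is non-zero, since it does not vanish at the points $Y(n)\in U$.
Consider the three kinds of possible poles of $F_\alpha/F_\beta$.
\begin{itemize}
 \item There is no mixed pole, by Lemma \ref{spec} and the hypothesis.
 \item The poles of the form $T_\Omega\times P$ are bounded by $T_\Omega\times\Delta$, by (\ref{content}).
 \item A pole of the form $E\times\Zb$ is a zero of $F_\beta$. Since $F_\beta(\tau,\cdot)\neq0$, we have $\tau\notin E$.
\end{itemize}
The smooth locus of $\Zb$ contains all points of codimension $1$.
Restricting $F_\alpha/F_\beta$ to $\{\tau\}\times\Zb$ over this locus, we obtain
\[
 F_\alpha(\tau,\cdot)/F_\beta(\tau,\cdot)\in\mathcal{L}(\Delta).
\]
The elements of $\mathcal{L}(\Delta)$ are regular on $U$.
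Thus, on $I\cap Y^{-1}(U)$, the sequence in (i) belongs to the finite-dimensional space $\{\psi\circ Y\mid\psi\in\mathcal{L}(\Delta)\}$.

We turn to (ii).
Consider the non-zero rational functions whose divisor on $U$ is divisible by $m$.
Modulo $m$-th powers, they form the group $H^1_{\text{\'et}}(U,\mu_m)$, which is finite.
Choose representatives $f_1,\dots,f_s$ of this group.
Let $U_1\subset U$ be the open subset where all of them are units, and let $\Delta_1$ be the sum of $H$ and of their divisors of zeros on $\Zb$.
For each $n\in I\cap Y^{-1}(U_1)$ and each $j$, choose an $m$-th root $r_j(n)$ of $f_j(Y(n))$.
None of these choices depends on $\alpha$ or $\tau$.

We may assume that $F_\alpha(\tau,\cdot)\neq0$.
On the smooth variety $T_\Omega\times U$, the function $F_\alpha$ is regular.
It has no zero of the form $T_\Omega\times P$ by (\ref{content}), and its zeros of the form $E\times U$ do not meet $\{\tau\}\times U$.
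By Lemma \ref{spec} with $\beta=\alpha$, its order along every mixed divisor is divisible by $m$.
Hence the divisor of $F_\alpha(\tau,\cdot)$ on $U$ is divisible by $m$, and $F_\alpha(\tau,\cdot)=f_j\psi^m$ for some $j$ and some rational function $\psi$.
Since $F_\alpha(\tau,\cdot)\in\mathcal{L}(H)$, we have $\psi\in\mathcal{L}(\Delta_1)$.
Thus, on $I\cap Y^{-1}(U_1)$, the sequence in (ii) is the $m$-th power of $r_j\cdot(\psi\circ Y)$.
These sequences lie in a fixed finite-dimensional space.

Both assertions therefore hold on $I\cap Y^{-1}(U_1)$, and we conclude by \ref{strata}.
\qed

\section{Main results}
\label{s4}

\subsection{}
\label{prep}
Let $a,b$ be algebraic sequences, with the notation of \ref{rep}, and let $R\subset\Omega$ be a finitely generated ring.
Fix a loop $\ell$ and a word $v$, and take $g_i$ and $Y=(Y_1,\dots,Y_\rho)$ from Lemma \ref{sep}.
We now put the sections at the words $u\ell v$ in the setting of \S\ref{s3}.

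Consider the ring generated by $R$, by $R_0$, by the coordinates of the $g_i$, and by the coefficients expressing the $Y_i$ in terms of the $A_j$.
Let $K$ be its fraction field, and $k$ the algebraic closure of $\F_p$ in $K$, which is finite.
Adjoining $k$ to this ring and inverting a suitable element, we obtain a ring $B$ such that $T=\mathrm{Spec}(B)$ is smooth and geometrically integral over $k$.
Let $Q>1$ be a common power of $\#k$ and $p^{|\ell|}$.
Then $Y$ has values in $K^\rho$, and $\varphi_u(g_i)\in B^M$ for every word $u$.
The data $k$, $Q$, $B$, $Y$ do not depend on $u$.

Now let $w=u\ell v$.
Choose $e_0\geq1$ such that $\theta:=Q^{e_0}/p^{|w|}$ is an integer.
It is a power of $p$.
Let $\alpha_i,\beta_i\in B$ be the $\theta$-th powers of the first two coordinates of $\varphi_u(g_i)$.
For $e\geq e_0$, there is a unique $j\geq1$ such that $w_e:=u\ell^jv$ satisfies $\theta p^{|w_e|}=Q^e$.
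We have $w_{e_0}=w$.
Put $n_e:=[w_e]+p^{|w_e|}n$.
Lemma \ref{sep} gives
\begin{equation}
\label{pump}
 \iota_e\pr{\alpha}{Y(n)}=a(n_e)^\theta,\qquad
 \iota_e\pr{\beta}{Y(n)}=b(n_e)^\theta\qquad(e\geq e_0).
\end{equation}
Let $\tau\in T(\Omega)$ be the $k$-algebra homomorphism $x\mapsto x^{1/Q^{e_0}}$.
Taking $Q^{e_0}$-th roots in (\ref{pump}) for $e=e_0$, we get
\begin{equation}
\label{sect}
 \pr{\alpha}{Y(n)}(\tau)=a_w(n),\qquad\pr{\beta}{Y(n)}(\tau)=b_w(n).
\end{equation}

\begin{thm}
\label{quot}
Let $L$ be a field of characteristic $p$, and let $a,b\colon\N^d\to L$ be algebraic sequences.

{\normalfont(i)} The sequence $a/b$ is algebraic if and only if its values lie in a finitely generated ring.

{\normalfont(ii)} Suppose that $L$ is a global field, and let $S$ be a finite set of places.
If the part outside $S$ of the polar divisor of $(a/b)(n)$ has degree $o(|n|)$, then $a/b$ is algebraic.
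\end{thm}
\begin{proof}
Take for $\Omega$ an algebraic closure of $L$.
The condition in (i) is necessary by \ref{rep}.
For the remaining assertions, let $\chi$ be the indicator function of the zero set of $b$.
By \ref{crit}, the sequences $(1-\chi)a$ and $b+\chi$ are algebraic, and their quotient is $c:=a/b$.
So we may assume that $b$ never vanishes.
In case (i), let $R$ be a finitely generated ring containing the values of $c$.
In case (ii), we may assume that $S$ is non-empty, and we let $R$ be the ring of $S$-integers.

Fix a loop $\ell$ and a word $v$, and use the notation of \ref{prep} for a word $w=u\ell v$.
For each fixed $n$, (\ref{pump}) gives
\[
 \iota_e\pr{\alpha}{Y(n)}\big/\iota_e\pr{\beta}{Y(n)}=c(n_e)^\theta\qquad(e\geq e_0).
\]
In case (i), this element lies in $B$.
In case (ii), $K$ is a finite extension of $L$ and $T$ is a curve over $\mathrm{Spec}(R)$.
Since $|n_e|=O(Q^e)$, the polar divisor of $c(n_e)^\theta$ on $T$ has degree $o(Q^e)$.
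In either case, Proposition \ref{poles} shows that all poles of $\pr{\alpha}{Y(n)}/\pr{\beta}{Y(n)}$ are constant.

By (\ref{sect}) and Proposition \ref{finite}(i), the section $c_w=a_w/b_w$ lies in a finite-dimensional space which depends only on $\ell$ and $v$.
By Lemma \ref{loop}, finitely many pairs $(\ell,v)$ account for all but finitely many words.
Hence the sections of $c$ span a finite-dimensional space, and $c$ is algebraic by \ref{crit}.
\end{proof}

\begin{thm}
\label{root}
Let $L$ be a finitely generated field of characteristic $p$, let $m\geq1$, and let $a\colon\N^d\to L$ be algebraic.
If every $a(n)$ is an $m$-th power in $L$, then $a=c^m$ for an algebraic sequence $c$ with values in $L(\mu_m)$.
\end{thm}
\begin{proof}
All $m$-th roots of $a(n)$ lie in $L(\mu_m)$, so only the algebraicity of $c$ is at issue.
Since $p$-th roots preserve algebraicity, we may assume that $m$ is prime to $p$.
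Take for $\Omega$ an algebraic closure of $L$, and apply \ref{rep} with $b=a$.
After enlarging $L$, we may assume that it contains $\mu_m$ and $R_0$.

Apply \ref{prep} to a finitely generated ring $R$ with fraction field $L$.
By (\ref{pump}) and Proposition \ref{mult}, the hypothesis of Proposition \ref{finite}(ii) holds.
Using (\ref{sect}) and Lemma \ref{loop} as in the previous proof, we find a finite-dimensional space $W$ and, for every word $w$, a sequence $\sigma_w\in W$ with $\sigma_w^m=a_w$.
The sequence $\sigma_w$ has values in $L^{1/p^{|w|}}$.
The $\sigma_w$ need not be the sections of a single sequence, and it remains to correct them by roots of unity.

Let $X$ be a normal projective variety over $\F_p$ with function field $L$.
Choose a smooth closed point of $X$, with residue field $\kappa$ and local parameters $t_1,\dots,t_\delta$.
These parameters form a $p$-basis of $L$, and $L$ embeds in the fraction field of $\kappa[[t_1,\dots,t_\delta]]$.
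For a non-zero power series $f$, let $\nu(f)\in\mathbb{Z}^\delta$ be its lexicographically least exponent, and $\lc(f)\in\kappa^\times$ the corresponding coefficient.
Both maps extend to homomorphisms on the multiplicative group of the perfect closure of $L$, with $\nu$ taking values in $\mathbb{Z}[1/p]^\delta$.
We put $\lc(0):=0$.

Fix a set $\Sigma$ of representatives of $\kappa^\times/\mu_m$.
Let $c(n)$ be the unique $m$-th root of $a(n)$ with $\lc(c(n))\in\Sigma\cup\{0\}$.
Then $c_w=\zeta_w\sigma_w$ for a sequence $\zeta_w\colon\N^d\to\mu_m$, which we take to be $1$ where $\sigma_w$ vanishes.
This sequence is determined by $\lc\circ\,\sigma_w$ and by the subset $\Sigma^{1/p^{|w|}}$ of the finite field $\kappa$.
We claim that
\begin{quote}
$(*)$ only finitely many different sequences $\lc\circ\,\sigma_w$ occur.
\end{quote}
Granting this, there are only finitely many $\zeta_w$.
All sections of $c$ then lie in the finite-dimensional space $\sum_w\zeta_wW$, and $c$ is algebraic.

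To prove $(*)$, choose among the $\sigma_w$ a basis of their span.
Its members have values in $L^{1/q_0}$ for some power $q_0$ of $p$.
By linear algebra over this field, there are indices $n_1,\dots,n_h$ and sequences $\eta_1,\dots,\eta_h$ with values in $L^{1/q_0}$ such that
\[
 \sigma_w(n)=\sum_i\sigma_w(n_i)\,\eta_i(n)\qquad\text{for all }w\text{ and }n.
\]
Discarding finitely many words, we may assume that $p^{|w|}=q_0q$ with $q=p^s\geq p$.
Put $y_i:=\sigma_w(n_i)^{q_0q}\in L$, and expand it in the $p$-basis:
\[
 y_i=\sum_{J\in\{0,\dots,q-1\}^\delta}t^J\,y_{i,J}^{\,q},\qquad y_{i,J}\in L.
\]

We first show that the $y_{i,J}$ lie in a finite set independent of $w$.
Let $\Theta$ be an effective divisor on $X$ bounding the poles of the matrix entries of the $\varphi_r$ and of the coordinates of the $A(n_i)$.
By (\ref{rec}), the poles of $y_i^m=a([w]+p^{|w|}n_i)$ are bounded by $(1+p+\dots+p^{|w|})\Theta\leq2q_0q\,\Theta$.
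Put $\omega:=dt_1\wedge\dots\wedge dt_\delta$.
There is then an effective divisor $\Theta'$, independent of $w$, such that the poles of
\[
 \omega_{i,J}:=(t_1\cdots t_\delta)^{q-1}\,t^{-J}\,y_i\,\omega
\]
are bounded by $q\Theta'$.
Let $C$ be the Cartier operator on forms of top degree.
We have $C^s(\omega_{i,J})=y_{i,J}\,\omega$.
The operator $C^s$ preserves regular forms on the smooth locus of $X$, and satisfies $C^s(f^q\omega')=f\,C^s(\omega')$.
Hence the poles of $y_{i,J}\,\omega$ are bounded by $\Theta'$.
This means that $y_{i,J}$ belongs to $\mathcal{L}(\Theta'+\dv\omega)$, which is a finite set.

Thus the vectors $\xi(J):=(y_{1,J},\dots,y_{h,J})$ belong to a finite set $\Xi$ independent of $w$.
For $\xi\in\Xi$, put $s_\xi(n):=\sum_i\xi_i\,\eta_i(n)^{q_0}\in L$.
Then
\[
 \sigma_w(n)^{q_0q}=\sum_Jt^J\,s_{\xi(J)}(n)^q.
\]
The non-zero terms on the right have values of $\nu$ which are distinct modulo $q$.
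For each $\xi$ that occurs, let $J_\xi$ be the least $J$ with $\xi(J)=\xi$.
If $s_\xi(n)=0$ for all these $\xi$, then $\sigma_w(n)=0$.
Otherwise $\lc(\sigma_w(n))=\lc(s_\xi(n))^{1/q_0}$, where $\xi$ minimizes $J_\xi+q\,\nu(s_\xi(n))$ among those with $s_\xi(n)\neq0$.

The coordinates of $J_\xi-J_{\xi'}$ have absolute value less than $q$.
So the sign of a coordinate of
\[
 (J_\xi-J_{\xi'})+q\bigl(\nu(s_\xi(n))-\nu(s_{\xi'}(n))\bigr)
\]
is that of the second summand if this is non-zero, and that of the first summand otherwise.
Consequently the sequence $\lc\circ\,\sigma_w$ depends on $w$ only through the set of $\xi\in\Xi$ which occur and the signs of the coordinates of the differences $J_\xi-J_{\xi'}$.
There are finitely many possibilities for these data.
This proves $(*)$, and the theorem.
\end{proof}

\end{document}
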